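\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{Self-linking numbers of the algebraic models of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each link in $\R^3$ and each genus we find the set of self-linking
numbers (encomplexed writhes) of its real algebraic models of degree $2m$,
up to a number of values which is bounded independently of $m$. The answer
does not depend on the link. For the unknot and genus zero it is exact:
every value taken by a rational knot of degree $2m$ in $\R^3$, including
the largest one, $(m-1)^2$, is taken by an unknot. In $\R P^3$, by
contrast, the largest value is known to determine the knot.
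\end{abstract}

\maketitle

\section{Introduction}\label{sI}

A nonsingular real algebraic curve $A$ in the projective 3-space has a
degree and a genus, and its set of real points $\R A$ is a link. Viro
\cite{V1,V2} found one more characteristic, the {\it self-linking
number\/} $w(A)$, later renamed the encomplexed writhe. It survives
deformations through nonsingular algebraic curves, but is not determined
by the link. He asked how the topological and the algebraic invariants of
a curve are related, and how much is forgotten when an algebraic link is
regarded as a smooth one. For $w$ these questions take a concrete form.
{\it Given the isotopy type, the degree and the genus, which values can
the self-linking number take?}

If the isotopy type is left free, a rational knot of degree $d$ in
$\R P^3$ can have any $w$ of the right parity with
$|w|\le(d-1)(d-2)/2$. This is due to Bj\"orklund \cite{B}. Mikhalkin and
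Orevkov proved that the extreme values force the knot to be a particular
projective torus knot \cite{MO2}, and classified the rational knots of
degree six \cite{MO1}. D'Mello and Gaba \cite{DG} bounded $w$ for knots
glued from ellipses. One might expect that in general a large
self-linking number requires a complicated link.

I show that in $\R^3$ it requires nothing of the kind. By an {\it affine
algebraic link\/} I mean a nonsingular irreducible real projective curve
$A$ such that $\R A$ is nonempty and lies in $\R^3\subset\R P^3$. Its
degree is even. By Harnack's inequality, its genus is at least $l-1$,
where $l$ is the number of components of $\R A$.

\begin{thm}\label{main}
Let $L\subset\R^3$ be a link with $l$ components and let $g\ge l-1$. There
is a constant $c=c(L,g)$ such that the following holds for all $m>3g$.
\begin{enumerate}
\item The self-linking number of any affine algebraic link of degree $2m$
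and genus $g$ satisfies
$$w\equiv m-1-g \pmod 2,\qquad |w|\le (m-1)^2-g.$$
\item Every integer $w$ of this parity with $|w|\le(m-1)^2-c$ is the
self-linking number of an affine algebraic link of degree $2m$ and genus
$g$ isotopic to $L$.
\item If $L$ is the unknot and $g=0$, one can take $c=0$.
\end{enumerate}
\end{thm}

The main assertions are (2) and (3). Part (1) shows that they are sharp,
and it is also used in their proof. Thus, of about $m^2$ values allowed by
the degree and the genus, the topology of the link can exclude only
boundedly many, all at the ends of the range.

The self-linking number singles out a framing of an algebraic knot
\cite{V1}. So one may ask for the least degree of a rational curve in
$\R^3$ which realizes a given knot $K$ with a given framing $w$. Let $n$
be the least nonnegative integer with $n^2\ge|w|$ and $n\equiv w\pmod2$.

\begin{cor}
Fix a knot $K$. For all framings $w$ outside a set of density zero, the
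least degree is exactly $2n+2$. For all sufficiently large $|w|$, it is
$2n+2$ or $2n+6$.
\end{cor}

Indeed, by (1) the degree is one of $2n+2,\,2n+6,\dots$. By (2) the first
is attained if $n^2-|w|\ge c$, and the second if $4n+4\ge c$.

\section{Local writhe of a secant}\label{sW}

Project a curve $A$ of degree $d$ and genus $g$ from a generic real point.
The image has $(d-1)(d-2)/2-g$ complex double points. A real double point
is either a {\it crossing\/}, which is the image of two real points $p,q$,
or a {\it solitary point\/}, which is the image of imaginary points $p$
and $q=\bar p$. Each of them has a local writhe $\pm1$. The number $w(A)$
is the sum of the local writhes of all solitary points and of those
crossings whose branches belong to the same component of $\R A$.

If $\R A$ is oriented, one can sum over all real double points. Denote the
result by $\vec w(A)$. It differs from $w(A)$ by twice the sum of the
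pairwise linking numbers of the components. So for an affine link $w$ and
$\vec w$ have the same parity, and $w$ is the average of $\vec w$ over all
orientations.

One formula serves for both kinds of double points. In any positively
oriented affine chart containing $p$ and $q$, the local writhe is
\begin{equation}\label{lw}
\sign\det(v_p,\,v_q,\,p-q).
\end{equation}
Here $v_p$, $v_q$ are tangent vectors of $A$. They follow the orientation
if $p,q$ are real, and are conjugate to each other if $q=\bar p$.

To check this, write the determinant as a $4\times4$ determinant in
homogeneous coordinates. This shows that its sign does not depend on the
chart, so we may assume that the projection is $(x,y,z)\mapsto(x,y)$. Then
the determinant equals $J\Delta z$, where
$$J=x'(p)y'(q)-y'(p)x'(q),\qquad \Delta z=z(p)-z(q).$$
At a crossing this gives the usual sign. At a solitary point
$$J\Delta z=-4\,\im\bigl(x'(p)\overline{y'(p)}\bigr)\,\im z(p).$$
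The sign of the first imaginary part gives the intersection number of the
projected branch with $\R^2$. The sign of the second tells which half of
the vertical complex line contains $p$. These are the two signs multiplied
in Viro's definition, so his sign agrees with \eqref{lw} up to a universal
factor. The factor is $+1$. Indeed, his sign is preserved when a crossing
turns into a solitary point. So is \eqref{lw}: for the points $t,s$ of the
twisted cubic $(t,t^2,t^3)$ the determinant is $(t-s)^4$, which is
positive for real and for conjugate $t,s$ alike.

\section{How solitary points make the self-linking number large}\label{sH}

Take a rational curve of bidegree $(m,m)$ on the hyperboloid $z=xy$. It
has $(m-1)^2$ nodes. Push it off the hyperboloid by putting
$z=xy+\varepsilon H$, where $H$ is a function on the curve. Each solitary
node then contributes $\pm1$ to $w$, while the real part hardly moves. If
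the degree is to be preserved, $H$ depends on only $2m+1$ parameters, so
the signs cannot be prescribed one by one.

For a rational simple Harnack curve, however, all the nodes are solitary,
and one explicit $H$ makes all the contributions equal. On the way from
$-H$ to $H$ the number $w$ runs through an interval of length $2(m-1)^2$.
By part (1) of Theorem~\ref{main}, there is only one place for such an
interval. This settles the unknot. For an arbitrary link we cut a corner
of fixed size off the Newton polygon. The Harnack curve acquires a
singular point, and a small deformation of this point ties the link. Only
boundedly many solitary nodes are spent on it.

Simple Harnack curves were introduced by Mikhalkin \cite{M1}. For their
rational parametrizations see Kenyon and Okounkov \cite{KO}, and for the
map by arguments and the signs of solitary nodes see \cite{M2}. The local
model of the link is a variant of Shastri's polynomial knots \cite{S}. The
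upper bound uses residues in the manner of Petrovskii \cite{P} and
Khovanskii \cite{Kh}; compare also Orevkov \cite{O}. That the encomplexed
writhe is the signature of a quadratic form was shown by Agostini and
Kummer \cite{AK}.

\section{The upper bound}\label{sU}

Here we prove part (1) of Theorem~\ref{main}. A generic projection of $A$
has
$$N=(2m-1)(m-1)-g$$
double points, and the imaginary ones come in pairs. This gives the
congruence. It is enough to prove the inequality for $\vec w(A)$, with an
arbitrary orientation of $\R A$.

Approximating a 1-form positive on $\R A$ by a polynomial one, we get a
real meromorphic differential $\alpha$ on $A$ which is regular and
positive along $\R A$. Now move the plane at infinity slightly into
general position and choose generic affine coordinates. The divisor $B$ of
the points of $A$ at infinity consists of $2m$ distinct imaginary points.
Both $x$ and $y$ have simple poles at each of them. The projection $(x,y)$
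is generic and has no double points at infinity. The support of
$\dv\alpha$ avoids $B$ and the preimages of the double points. Since
$\dv\alpha+B$ contains no real points, we can split it into conjugate
halves with disjoint supports:
$$\dv\alpha+B=D+\bar D,\qquad \deg D=g-1+m .$$
In this section derivatives are taken with respect to $\alpha$, so that
$x'=dx/\alpha$.

Consider the ordered pairs $(p,q)$ of distinct points with the same
projection. The complex functions $u$ on this set with $u(q,p)=-u(p,q)$
form an $N$-dimensional space $\mathcal N$. Put
$u^*(p,q)=\overline{u(\bar p,\bar q)}$ and define a Hermitian form
$$\langle u,v\rangle=\sum_{\{p,q\}}u\,v^*\,\frac{\Delta z}{J}.$$
A crossing contributes $|u|^2\Delta z/J$ to $\langle u,u\rangle$. A
solitary point contributes $-|u|^2\Delta z/J$, and there $J^2<0$. In both
cases the sign is that of $J\Delta z$. Two conjugate imaginary double
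points contribute a hyperbolic plane. Thus the form is nondegenerate and
its signature is $\vec w(A)$. Since $N-2\binom m2=(m-1)^2-g$, it remains
to find an isotropic subspace of dimension at least $\binom m2$.

For a divisor $E$, let $\mathcal L(E)$ be its Riemann--Roch space. Regard
$\Lambda(E)=\bigwedge^2\mathcal L(E)$ as a space of antisymmetric
functions on $A\times A$. For example,
$\Delta x,\Delta y,\Delta z\in\Lambda(B)$. For $\Phi\in\Lambda(E)$, let
$\Phi[p,q]$ be its value as a section of
$\mathcal O(E)\boxtimes\mathcal O(E)$, in fixed local trivializations.

\begin{lem}\label{res}
Let $E_1+E_2+E_3=\dv\alpha+2B$. There are nonzero constants $c_{pq}$ such
that for all $\Phi_i\in\Lambda(E_i)$
$$\sum_{\text{\rm double points}}\frac{\Phi_1\Phi_2\Phi_3}{J}
=\sum_{\{p,q\}\subset B,\ p\ne q}
c_{pq}\,\Phi_1[p,q]\,\Phi_2[p,q]\,\Phi_3[p,q].$$
\end{lem}

\begin{proof}
The zero divisors of $\Delta x$ and $\Delta y$ consist of the diagonal and
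the preimages of divisors $U$ and $V$ on the symmetric square of $A$.
Consider the 2-form
$$\Omega=\frac{\Phi_1\Phi_2\Phi_3}{\Delta x\,\Delta y}\;
\alpha(p)\wedge\alpha(q).$$
It is invariant under the exchange of $p$ and $q$. It has no pole along
the diagonal. By the condition on the $E_i$, it has no poles along the
curves $p=\text{const}$ and $q=\text{const}$. So it descends to the
symmetric square, with poles bounded by $U+V$.

The set $U\cap V$ consists of the double points of the projection and of
the pairs of distinct points of $B$. At a double point the intersection is
transversal, and the residue of $\Omega$ is $-\Phi_1\Phi_2\Phi_3/J$. Near
a pair $p,q\in B$, with local parameters $s,t$, the divisors $U$ and $V$
have the equations
$$st\Delta x=a_pt-a_qs+\dots,\qquad st\Delta y=b_pt-b_qs+\dots.$$
Here $(a_p:b_p)$ and $(a_q:b_q)$ are the projections of $p$ and $q$, which
are distinct. So the intersection is transversal, and the residue is a
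nonzero constant times $\prod\Phi_i[p,q]$. By the global residue theorem
\cite[Ch.~5, \S1]{GH}, the sum of all the residues is zero.
\end{proof}

Let $\Phi,\Psi\in\Lambda(D)$. Apply the lemma to $\Phi$,
$\Psi^*\in\Lambda(\bar D)$ and $\Delta z\in\Lambda(B)$. The right hand
side is zero, because $st\Delta z$ vanishes at $s=t=0$. Hence the image of
$\Lambda(D)$ in $\mathcal N$ is isotropic.

By Riemann--Roch, $\dim\mathcal L(D)\ge m$. So we only have to check that
$\Lambda(D)\to\mathcal N$ is injective. Let $\Phi$ be in the kernel. Write
$\bar D+B=E_2+E_3$ with
$$\deg E_2=2m+2g-1,\qquad \deg E_3=m-g\ge2g+1.$$
Fix distinct $p,q\in B$. Since $E_2-B$ is nonspecial, sections of
$\mathcal O(E_2)$ take arbitrary values on $B$. So some
$\Phi_2\in\Lambda(E_2)$ is nonzero at $\{p,q\}$ and zero at all other
pairs in $B$. Since $E_3$ is very ample, some $\Phi_3\in\Lambda(E_3)$ is
nonzero at $\{p,q\}$. The lemma now gives $\Phi[p,q]=0$. Thus $\Phi$ is
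killed by the exterior square of the restriction map
$\mathcal L(D)\to\mathcal O(D)|_B$. This map is injective, as
$\deg(D-B)<0$. Hence $\Phi=0$, and part (1) is proved.

\section{Links near a hyperboloid}\label{sQ}

Let $m\ge2$ and $m>3g$. Let $x(\tau)$, $y(\tau)$ be real rational
functions of degrees $a$, $b$ with $a+b=2m$. Assume that each has a single
pole, and that the two poles are distinct. Let $\mathcal V$ be the space
of real rational functions with poles bounded by the sum of the polar
divisors of $x$ and $y$. Its dimension is $2m+1$. For small
$H\in\mathcal V$,
$$\gamma_H=(1:x:y:xy+H)$$
is a curve of degree $2m$. The curve $\gamma_0$ lies on the hyperboloid
$P^1\times P^1$. Assume that it is birational onto its image and that the
image has only ordinary nodes. Then there are $(a-1)(b-1)$ nodes, all with
finite $x$ and $y$. For a node $\nu$ with preimages $\tau,\sigma$ put
$$J_\nu=x'(\tau)y'(\sigma)-y'(\tau)x'(\sigma),\qquad
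\Delta_\nu H=H(\tau)-H(\sigma).$$

Mark $g$ of the crossings of $\gamma_0(\R P^1)$, and choose one of the two
smoothings at each marked crossing. Let $\mathcal V_0\subset\mathcal V$ be
given by the equations $\Delta_\nu H=0$ at the marked crossings. Call
$H\in\mathcal V_0$ {\it admissible\/} if $\Delta_\nu H\ne0$ at all other
nodes, real or imaginary. For admissible $H$ and small $\varepsilon>0$,
the only singularities of $\gamma_{\varepsilon H}$ are $g$ nodes at the
marked crossings.

These nodes can be smoothed. If a nodal curve $X\subset P^3$ has
$H^1(\mathcal O_X(1))=0$, then the Hilbert scheme is smooth at $X$ and
maps submersively onto the product of the deformation spaces of the nodes
\cite[\S1]{HH}. In our case the group vanishes, since $2m>2g-2$. The map
is defined over $\R$, so we can take a small real deformation which
smooths each node in the chosen way. We get a nonsingular irreducible
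curve $A(H)$ of degree $2m$ and genus $g$. The link $\R A(H)$ has the
diagram $\gamma_0(\R P^1)$ on the hyperboloid, where the marked crossings
are smoothed and at the other crossings the branch with the larger $H$
passes above.

\begin{lem}\label{sum}
If $\varepsilon$ and the smoothing are small enough, then
$$w(A(H))=w_0+\sum_{\text{\rm solitary }\nu}\sign(J_\nu\Delta_\nu H),$$
where $w_0$ depends on $H$ only through the signs of $\Delta_\nu H$ at the
unmarked crossings.
\end{lem}

\begin{proof}
Fix a center of projection generic for $\gamma_0$. The projection of
$A(H)$ has one double point near each double point of the projection of
$\gamma_0$, except the marked ones, and no others. The double points which
do not come from nodes of $\gamma_0$ make a contribution independent of
$H$.

Near an unmarked real node $\nu$, the secant of $\gamma_{\varepsilon H}$
through the center joins points with parameters $\tau+O(\varepsilon)$ and
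$\sigma+O(\varepsilon)$. Modulo the two tangent vectors, the difference of
these points is $(0,0,\varepsilon\Delta_\nu H)+O(\varepsilon^2)$. So the
determinant \eqref{lw} equals
$\varepsilon J_\nu\Delta_\nu H+O(\varepsilon^2)$. At a solitary node this
gives the term in the statement. At a crossing the contribution is
determined by the sign of $\Delta_\nu H$ and by the way the arcs are
joined into components, which is fixed.
\end{proof}

\begin{lem}\label{sweep}
Assume that $\gamma_0(\R P^1)$ misses some real plane, and take this plane
for the plane at infinity. Let $H_+$ and $H_-$ be admissible, and let
$\Sigma$ be a set of $I$ solitary nodes such that
\begin{enumerate}
\item[(a)] $J_\nu\Delta_\nu H_+>0>J_\nu\Delta_\nu H_-$ for all
$\nu\in\Sigma$;
\item[(b)] for each unmarked node $\nu\notin\Sigma$, the function
$\Delta_\nu$ has no zero on the segment $[H_-,H_+]$.
\end{enumerate}
Then every integer $w\equiv m-1-g\pmod 2$ with $|w|\le 2I-(m-1)^2$ is the
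self-linking number of an affine algebraic link of degree $2m$ and genus
$g$ isotopic to $\R A(H_+)$.
\end{lem}

\begin{proof}
Since $2m+1\ge2g+4$, functions from $\mathcal V\otimes\C$ take arbitrary
values at any $2g+4$ points other than the poles. So the real linear
functionals $J_\nu\Delta_\nu$, $\nu\in\Sigma$, are pairwise
nonproportional on $\mathcal V_0$. After a small generic translation of
the segment in $\mathcal V_0$, they vanish at $I$ distinct points of it.
Choose $H_0,\dots,H_I$ in the consecutive intervals into which these
points divide the segment.

All the links $\R A(H_j)$ are affine and have the same diagram. By
Lemma~\ref{sum}, $w(A(H_j))=w_*-I+2j$ for some $w_*$. Section~\ref{sU},
applied for $j=0$ and $j=I$, gives $|w_*|+I\le(m-1)^2$. So the interval
$[w_*-I,w_*+I]$ contains every $w$ with $|w|\le2I-(m-1)^2$.
\end{proof}

\section{Harnack curves and the unknot}\label{sK}

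We need two curves on the hyperboloid. The first has $a=b=m$:
\begin{equation}\label{sq}
x_0=\tau^m,\qquad y_0=\Bigl(\frac{\tau-1}{\tau+1}\Bigr)^m,\qquad
h=-\frac1\tau .
\end{equation}
The second depends on integers $k\ge2$, $a>k$ and $b>k+1$:
\begin{equation}\label{pent}
x_0=\tau^k\xi,\qquad y_0=\tau^{k+1}\eta,\qquad h=\frac{\tau}{\tau+1},
\end{equation}
$$\text{where}\qquad \xi=\frac{(\tau+1)^{a-k}}{(\tau-2)^a},\qquad
\eta=\frac{(\tau-1)^{b-k-1}}{(\tau-3)^b}.$$
In both cases $G=x_0y_0h$ belongs to $\mathcal V$, and $\im h>0$ in the
upper half-plane. Put $I=(m-1)^2$ in the first case and
$I=(a-1)(b-1)-\binom k2$ in the second.

\begin{lem}\label{harn}
The map $(x_0,y_0)$ is birational onto its image. The image has $I$
ordinary solitary nodes. It has no other singularities, except for the
point $\tau=0$ in the case \eqref{pent}. The numbers $J_\nu\Delta_\nu G$
are nonzero and have the same sign at all the $I$ nodes.
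\end{lem}

\begin{proof}
The point $\tau=0$ is the only preimage of its image. In \eqref{sq} the
map is an immersion there. In \eqref{pent} its components have coprime
orders $k$ and $k+1$. So the map is birational, and the
$\delta$-invariants of the singular points of the image add up to
$(a-1)(b-1)$. In \eqref{pent} the origin has $\delta=\binom k2$. So in
both cases the remaining singular points have total $\delta$ equal to $I$.

On the upper half-plane consider the map
$$\Theta=\tfrac1\pi(\arg x_0,\arg y_0).$$
On each real interval between consecutive zeros and poles, its boundary
value is a point of $\mathbb Z^2$. Along a small half-circle around a zero
or a pole, it runs close to the segment joining two consecutive values.
Taken from right to left, the values for \eqref{sq} are
$$(0,0),\ (0,m),\ (m,m),\ (m,0),$$
and for \eqref{pent} they are
$$(0,0),\ (0,-b),\ (-a,-b),\ (-a,-k-1),\ (k-a,0).$$
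These are the consecutive vertices of a convex polygon with exactly $I$
interior lattice points. Hence $\Theta$ has the same degree $e=\pm1$ over
each of these lattice points.

If $\Theta(\tau)\in\mathbb Z^2$, then $x_0(\tau)$ and $y_0(\tau)$ are real
and nonzero, so $\tau$ and $\bar\tau$ have the same image. We have found
at least $I$ such pairs. A point where $r$ pairs meet has
$\delta\ge r(2r-1)$. Since the total is $I$, each interior lattice point
has exactly one preimage, these preimages give $I$ distinct ordinary
nodes, and there are no further singularities.

At such a preimage the Jacobian of $\pi\Theta$ equals
$\im(x_0'\overline{y_0'})/(x_0y_0)$. It is nonzero, because the node is
ordinary. So its sign is $e$. Finally,
$$J_\nu\Delta_\nu G=-4\,\im(x_0'\overline{y_0'})\;x_0y_0\,\im h$$
has the sign $-e$ at every node.
\end{proof}

Now we can prove part (3) of Theorem~\ref{main}. For $m=1$ take a circle.
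For $m\ge2$ take the curve \eqref{sq}. By Lemma~\ref{harn},
$\gamma_0(\R P^1)$ is a simple closed curve on the hyperboloid. If $m$ is
even, it misses the plane $1+x+y+z=0$. If $m$ is odd, it misses the plane
$1+x-y+z=0$. Indeed, these planes cut out the polynomials
$$(\tau^m+1)\bigl((\tau+1)^m+(\tau-1)^m\bigr)\quad\text{and}\quad
(\tau^m+1)(\tau+1)^m+(\tau^m-1)(\tau-1)^m$$
of degree $2m$, which are positive on $\R$ for even and for odd $m$
respectively. In the complement of the plane our quadric is a one-sheeted
hyperboloid or a hyperbolic paraboloid. A simple closed curve on either is
unknotted.

Apply Lemma~\ref{sweep} with $\{H_+,H_-\}=\{G,-G\}$, taking for $\Sigma$
the set of all nodes. Since $2I-(m-1)^2=(m-1)^2$, all the values are
realized by unknots.

\section{Tying a link at a singular point}\label{sL}

It remains to prove part (2). First we make a polynomial model of $L$.

\begin{lem}\label{poly}
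There are $k\ge g+2$ and real polynomials $X,Y,Z$ of degrees $k$, $k+1$,
$2k+1$, with $X$ and $Y$ monic, which have the following properties. The
only singularities of the complex affine curve $(X,Y)$ are $\binom k2$
ordinary nodes. The difference $\Delta_\nu Z$ vanishes at exactly $g$ of
them, all of which are crossings. Suitable smoothings of these $g$
crossings turn the real curve $(X,Y,Z)$ into a long link with closure $L$.
\end{lem}

\begin{proof}
In a diagram of $L$, pinch together two arcs of different components which
border the same region, and mark the new crossing. After $l-1$ such steps
we have a single immersed circle. Add $g-l+1$ kinks with marked crossings.
Suitable smoothings of the marked crossings restore $L$.

Cut the circle open and lift it to a smooth curve $(X,Y,Z)(u)$, $u\in\R$,
whose double points are the marked crossings. We may assume that the curve
is $(u,0,u)$ for $|u|\ge\frac12$, and that $|Z|<\frac12$ for
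$|u|<\frac12$. Approximate it by a polynomial curve in $C^1[-2,2]$. Then
add to the three components
$$(2u/3)^k,\qquad(2u/3)^{k+1},\qquad(2u/3)^{2k+1}$$
with $k$ large. On $[-1,1]$ the curve stays $C^1$-close to the original
one, and $Z'>0$ for all $|u|\ge\frac12$.

A generic polynomial plane curve with components of degrees $k$ and $k+1$
has $\binom k2$ ordinary nodes and no other singularities, as the
Chebyshev curve does. So we achieve this by a small change of $X$ and $Y$.
Polynomials of degree at most $2g+1$ take arbitrary values at any $2g+2$
points. Adding a small such polynomial to $Z$, we restore the equalities
$\Delta_\nu Z=0$ at the marked crossings and make $\Delta_\nu Z\ne0$ at
all other nodes. The inequality $Z'>0$ for $|u|\ge\frac12$ persists.

The tails $u\ge1$ and $u\le-1$ are monotone in height and lie above and
below the rest of the curve. So they can be straightened, and the type of
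the long link is unchanged. Finally, multiply $X$ and $Y$ by positive
constants to make them monic.
\end{proof}

Put $c=(k+1)^2$. If $m<k+2$, assertion (2) is empty, so let $m\ge k+2$.
Take $(a,b)=(m,m)$ for even $m$ and $(a,b)=(m-1,m+1)$ for odd $m$. Then
$a$ and $b$ are even, and $(a-1)(b-1)\ge(m-1)^2-1$. For small $\rho>0$,
deform the curve \eqref{pent} to
$$x=\rho^kX(\tau/\rho)\,\xi(\tau),\qquad
y=\rho^{k+1}Y(\tau/\rho)\,\eta(\tau).$$
We apply Section~\ref{sQ} to these $x$ and $y$.

As $\rho\to0$, the curve $(x,y)$ tends to $(x_0,y_0)$. So it is birational
onto its image, and the $I$ solitary nodes of Lemma~\ref{harn} persist.
Call them {\it far\/} nodes. On the other hand,
$$\bigl(\rho^{-k}x(\rho u),\ \rho^{-k-1}y(\rho u)\bigr)\longrightarrow
\bigl(\xi(0)X(u),\ \eta(0)Y(u)\bigr)$$
uniformly on compact subsets of $\C$. So the $\binom k2$ nodes of $(X,Y)$
give nodes of $(x,y)$. Call them {\it near\/} nodes, and carry the marking
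and the smoothings over to them. Together we have $(a-1)(b-1)$ nodes, so
there are no other singularities.

The only poles of $x$ and $y$ have even order, and both functions tend to
$+\infty$ at their poles. Hence $x,y>-R$ on the real line for some $R$.
Therefore $\gamma_0(\R P^1)$ misses the tangent plane $z+Rx+Ry+R^2=0$,
which meets the hyperboloid along $(x+R)(y+R)=0$. In the complement of
this plane the quadric is a paraboloid. The crossings of our diagram on it
are exactly those of the real curve $(X,Y)$. So the diagram is the long
diagram of Lemma~\ref{poly}, closed by an arc without crossings.

For a real polynomial $W$ of degree at most $2k+1$, put
$$F_W=\rho^{2k+1}W(\tau/\rho)\,\xi(\tau)\eta(\tau)\in\mathcal V .$$
As $\rho\to0$, this function tends to a constant multiple of $x_0y_0$.
Hence
\begin{equation}\label{far}
\Delta_\nu F_W\to0\qquad\text{at the far nodes.}
\end{equation}
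The function $G$ of Section~\ref{sK} vanishes to order $2k+2$ at $\tau=0$.
Hence
\begin{equation}\label{near}
\rho^{-2k-1}\Delta_\nu F_W\to\xi(0)\eta(0)\,\Delta_\nu W,\qquad
\rho^{-2k-1}\Delta_\nu G\to0\qquad\text{at the near nodes.}
\end{equation}
These limits are uniform for bounded $W$.

The map $W\mapsto(\Delta_\nu W)_{\nu\text{ marked}}$ is onto $\R^g$ and
kills $Z$. So by \eqref{near} there are polynomials $Z_+$, $Z_-$, tending
to $Z$ as $\rho\to0$, such that
$$H_\pm=F_{Z_\pm}\pm G\in\mathcal V_0 .$$
Fix a small $\rho$ and let $\Sigma$ be the set of far nodes. By
\eqref{far} and Lemma~\ref{harn}, condition (a) of Lemma~\ref{sweep}
holds, possibly after exchanging $H_+$ and $H_-$. By \eqref{near},
condition (b) holds, and the overpasses are those prescribed by
$\xi(0)\eta(0)Z$. Thus $\R A(H_+)$ is $L$ or its mirror image. In the
latter case replace $Z$ by $-Z$. Since
$$2I-(m-1)^2\ \ge\ (m-1)^2-2-k(k-1)\ \ge\ (m-1)^2-c,$$
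Lemma~\ref{sweep} completes the proof of Theorem~\ref{main}.

\section{What is left}\label{sO}

The theorem does not decide the boundedly many values with
$(m-1)^2-c<|w|\le(m-1)^2-g$. I do not know, for example, whether a
left-handed rational trefoil of degree $2m$ in $\R^3$ can have
$w=(m-1)^2$.

In $\R P^3$ the theorem gives only a lower estimate. Every knot contained
in a ball has rational models of even degree $d$ with $|w|$ asymptotic to
$d^2/4$, which is half of the largest possible value. So a condition of
the form $|w|\ge\lambda d^2$ can force knotting in large degree only if
$\lambda\ge\frac14$. The upper bound of Section~\ref{sU} does not apply to
curves which meet every real plane.

Curves on the sphere $S^3$ are not covered by the construction. The
stereographic image of such a curve has its points at infinity on the
absolute conic, and the curves built above need not have this property.

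\end{document}
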